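# The exact set of couplings at which the massless spin boson model has a ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasler, Hinrichs and Siebert proved that the massless spin boson model has a ground state when the susceptibility of an associated Ising model is finite. We determine exactly when a ground state exists, assuming only $f,\omega^{-1/2}f\in L^2$. The threshold for existence equals the coupling $\lambda_c$ at which the susceptibility diverges. At $\lambda_c$ a ground state exists if and only if an explicit series built from $\omega$ and $f$ converges. For all Ohmic and sub-Ohmic power laws there is no ground state at $\lambda_c$. For some more singular form factors there is one, although the susceptibility is infinite.

## 1. Introduction

### The model

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^d)$, with number operator $N$ and field operators $\varphi(g)=a^\dagger(g)+a(g)$. Our only assumption is

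$$\omega \text{ is measurable},\qquad \omega>0\text{ a.e.},\qquad f\neq0,\qquad f,\ \omega^{-1/2}f\in L^2(\mathbb R^d).\tag{A}$$

The spin boson Hamiltonian on $\mathbb C^2\otimes\mathcal F$ is

$$H_\lambda=\sigma_z+d\Gamma(\omega)+\lambda\,\sigma_x\varphi(f),\qquad\lambda\in\mathbb R .$$

It is self-adjoint on $D(d\Gamma(\omega))$. It *has a ground state* if $E_\lambda=\inf\sigma(H_\lambda)$ is an eigenvalue.

Let $\nu$ be the image of $|f(k)|^2dk$ under $\omega$, a finite measure on $(0,\infty)$. Put

$$W(t)=\int e^{-x|t|}\,\nu(dx),\qquad F(x)=\int_{(0,x]}\frac{\nu(dy)}y=\int_{\{\omega\le x\}}\frac{|f|^2}{\omega}\,dk,\qquad F_\infty=\|\omega^{-1/2}f\|^2 .$$

Let $(X_t)_{t\in\mathbb R}$ be the stationary Markov process on $\{\pm1\}$ with flip rate $1$. The continuum Ising model on a compact interval $I$ is

$$\langle\,\cdot\,\rangle_{I}=\frac{\mathbb E[\,\cdot\;e^{\mathcal A_I}]}{\mathbb E[e^{\mathcal A_I}]},\qquad \mathcal A_I=\frac{\lambda^2}2\iint_{I^2}W(s-t)X_sX_t\,ds\,dt .$$

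Its two-point functions increase with $I$ and with $|\lambda|$. Define

$$C_\lambda(t)=\lim_{I\uparrow\mathbb R}\langle X_0X_t\rangle_I,\qquad \chi(\lambda)=\int_{\mathbb R}C_\lambda(t)\,dt,\qquad\lambda_c=\sup\{\lambda\ge0:\chi(\lambda)<\infty\}.$$

### Previous results

If $f/\omega\in L^2$, there is a ground state for every $\lambda$; see [8] and [4]. In the infrared-critical case, existence at small coupling was proved by Hasler and Herbst [6] and again in [7].

Hasler, Hinrichs and Siebert [1] proved existence under regularity assumptions on $\omega$ and $f$, together with a uniform bound on a second derivative of the energy. That bound is equivalent to $\chi(\lambda)<\infty$ (see Section 8). Combined with [2, 3], their theorem gives a ground state for $|\lambda|<(5F_\infty)^{-1/2}$. Hinrichs and Polzer [5] give existence and non-existence criteria for generalized spin boson models.

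The strongest result we know on the set of couplings is due to Betz, Hinrichs, Kraft and Polzer [4]. They show that there is $\lambda_0\in[0,\infty]$ such that a ground state exists for $|\lambda|<\lambda_0$ and not for $|\lambda|>\lambda_0$. They also show that $\lambda_0<\infty$ if $W(t)\ge c/(1+t^2)$. They leave two questions open:

1. Are the known Ising criteria for existence and absence sharp?
2. Does $H_{\lambda_0}$ have a ground state?

In the Ohmic case $W(t)\sim ct^{-2}$, Spohn [9] analysed the transition for zero-temperature limits of KMS states. Bhattacharya [11] recently determined the size of the Ohmic magnetization jump. These two works concern thermal states and the magnetization, not the point spectrum of $H_\lambda$.

### New results

Define

$$b_j=1-\frac{F(2^{-j-1})}{F(2^{-j})},\qquad \mathcal S=\sum_{j\ge0}b_j^2,$$

with $b_j=1$ if $F(2^{-j})=0$.

**Theorem 1.** *Assume (A). Then $\lambda_c>0$, and $\chi(\lambda)<\infty$ if and only if $|\lambda|<\lambda_c$. Moreover,*

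$$\{\lambda\in\mathbb R: H_\lambda\text{ has a ground state}\}=\begin{cases}(-\lambda_c,\lambda_c)&\text{if }\mathcal S=\infty,\\[2pt] [-\lambda_c,\lambda_c]&\text{if }\mathcal S<\infty.\end{cases}$$

*If $\mathcal S<\infty$, then $\lambda_c<\infty$.*

Existence for $|\lambda|<\lambda_c$ is the theorem of [1] without its regularity assumptions. The main new statements are absence for all $|\lambda|>\lambda_c$, so that $\lambda_0=\lambda_c$, and both halves of the dichotomy at $\lambda_c$. Thus the susceptibility criterion locates the threshold exactly, and the second question of [4] is answered for every model satisfying (A).

**Corollary 2.**

(a) *Suppose $F(x)=O(x^\varepsilon)$ as $x\to0$ for some $\varepsilon>0$. Then $H_\lambda$ has a ground state if and only if $\chi(\lambda)<\infty$. This covers every model in [1] with $\omega(k)=|k|$.*

(b) *Let $d=3$, $\omega(k)=|k|$ and $f(k)=\kappa(k)|k|^\delta$, with a sharp or Gaussian ultraviolet cutoff $\kappa$ and $-1<\delta\le-\frac12$. Then $\lambda_c<\infty$, and $H_{\lambda_c}$ has no ground state.*

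(c) *Let $d=3$, $\omega(k)=|k|$ and $f(k)=\mathbf 1_{|k|\le1/2}\big/\big(|k|\log(1/|k|)\big)$. Then $\lambda_c<\infty$, and $H_{\lambda_c}$ has a ground state although $\chi(\lambda_c)=\infty$.*

The proof rests on an exact criterion that involves only a two-point function. For $s,t\ge0$ and $x,y>0$ put

$$G_\lambda(s,t)=\lim_{T\to\infty}\langle X_sX_t\rangle_{[0,T]},\qquad K_\lambda(x,y)=\int_0^\infty\!\!\int_0^\infty e^{-xs-yt}G_\lambda(s,t)\,ds\,dt .$$

**Theorem 3.** *Assume (A). Then $H_\lambda$ has a ground state if and only if*

$$\|K_\lambda\|^2:=\iint K_\lambda(x,y)^2\,\nu(dx)\,\nu(dy)<\infty .$$

*In that case the ground state lies in $D(e^{\beta N})$ for every $\beta>0$.*

We also record explicit bounds on the threshold. Let

$$B(p)=\int\frac{2p^2}{x^2+p^2}\,dF(x),\qquad \mathcal I(\lambda)=\frac1{2\pi}\int_{\mathbb R}\frac{dp}{p^2/4+\lambda^2B(p)} .$$

**Proposition 4.** *Under (A), $\;(2F_\infty)^{-1/2}\le\lambda_c\le\inf\{\lambda>0:\mathcal I(\lambda)<1\}$. The constant $2$ cannot be replaced by a smaller one.*

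As Ising estimates, these are mean-field and infrared bounds of a classical type (compare [10, 16]). Through Theorem 1 they become two-sided bounds on the spectral threshold.

The doubling formula in Section 3 comes from [4]. The finite-size criterion in Section 4 follows Simon [13], Lieb [14], and Duminil-Copin and Tassion [15]; averaging it over the interval length is also used in [11]. The route to sharpness proposed in [4] was to prove long-range order. We neither prove nor use long-range order.

## 2. Standard tools

Multiplication by a phase function commutes with $\omega$, so we may assume that $f$ is real and $\lambda\ge0$. We often drop the subscript $\lambda$.

### 2.1 Correlation inequalities

Consider a finite Ising model on a set $\Lambda$, with weight $\exp(\sum_{\{u,v\}}J_{uv}X_uX_v)$ and $J_{uv}\ge0$. We use three published results.

* **GKS inequalities** [19]. Every correlation $\langle X_{t_1}\cdots X_{t_n}\rangle$ is nonnegative and nondecreasing in each $J_{uv}$.
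* **Gaussian inequality** [12]. We have $\langle X_{t_1}\cdots X_{t_{2n}}\rangle\le\sum\prod\langle X_{t_i}X_{t_j}\rangle$, where the sum runs over the $(2n-1)!!$ pairings.
* **Simon–Lieb inequality** ([13, 14], in the form of [15, Lemma 2.7]). If $0\in A\subset\Lambda$ and $z\in\Lambda\setminus A$, then
$$\langle X_0X_z\rangle_\Lambda\le\sum_{u\in A}\sum_{v\in\Lambda\setminus A}\langle X_0X_u\rangle_A\,\tanh(J_{uv})\,\langle X_vX_z\rangle_\Lambda.\tag{1}$$
Here $\langle\cdot\rangle_A$ keeps only the couplings inside $A$.

To pass to the continuum, replace $\mathcal A_I$ by its Riemann sum on $I\cap\tau\mathbb Z$. The grid spins then form a finite Ising model with

$$J_{uv}=\lambda^2\tau^2W(u-v)+\operatorname{artanh}(e^{-2\tau})\,\mathbf 1_{|u-v|=\tau}.\tag{2}$$

The function $W$ is continuous and $X$ has finitely many jumps in $I$. Hence the Riemann sums converge almost surely and boundedly as $\tau\to0$. Since also $\mathbb E|X_s-X_t|\le2|s-t|$, all correlation functions converge uniformly on $I$.

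The GKS and Gaussian inequalities therefore hold for $\langle\cdot\rangle_I$, and correlations increase with $I$, $\lambda$ and $W$. In particular,

$$0\le G(s,t)\le C(s-t)\le1 .$$

Finite-volume correlations are continuous in $\lambda$. Interchanging suprema gives

$$C_\lambda(t)=\sup_{0\le\lambda'<\lambda}C_{\lambda'}(t)\qquad(\lambda>0).\tag{3}$$

### 2.2 Feynman–Kac formula

Identify $\mathbb C^2$ with $L^2(\{\pm1\})$ for the uniform probability measure, in such a way that $\sigma_x$ is multiplication by $\xi\in\{\pm1\}$ and $-\sigma_z$ is the flip. Let $\Omega$ be the constant function $1$ tensored with the Fock vacuum. Write $\mathcal E(g)=\bigoplus_n g^{\otimes n}/\sqrt{n!}$ for the exponential vectors. The Feynman–Kac formula (compare [3, 4, 18]) reads

$$\big(e^{-T(H+1)}\Omega\big)(\xi)=\mathbb E\Big[e^{\mathcal A_{[0,T]}}\,\mathcal E\Big(-\lambda\int_0^TX_t\,e^{-t\omega}f\,dt\Big)\,\Big|\,X_0=\xi\Big].\tag{4}$$

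Inserting $\sigma_x$ into the semigroup at time $t$ multiplies the integrand by $X_t$.

To obtain (4) under (A), expand the semigroup in a Dyson series in the bounded flip operator. Between flips, use

$$e^{-t(d\Gamma(\omega)+c\varphi(f))}\mathcal E(g)=e^{-c\int_0^t\langle f,g_u\rangle du}\,\mathcal E(g_t),\qquad g_u=e^{-u\omega}g-c\int_0^ue^{-v\omega}f\,dv,$$

with $c=\pm\lambda$. In particular,

$$Z_T:=\langle\Omega,e^{-T(H+1)}\Omega\rangle=\mathbb E\big[e^{\mathcal A_{[0,T]}}\big].$$

### 2.3 Positivity

Let $\rho=\|\mathbf 1_{\{E\}}(H)\Omega\|^2$. We use the following standard facts; see [4, Sections 2–3] and [5, Theorem 2.1]. A ground state exists if and only if $\rho>0$. In that case $E$ is a simple eigenvalue. In all cases,

$$\rho=\lim_{T\to\infty}Z_T^2/Z_{2T}.\tag{5}$$

These facts need only (A). In the Schrödinger representation, $\Omega=1$ and $\sigma_x\varphi(f)$ is an infinitesimally $H_0$-bounded multiplication operator. The Perron–Frobenius theorems [17, Theorems XIII.43–45] therefore apply.

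## 3. Proof of Theorem 3

Let $X,X'$ be independent, each with law $\langle\cdot\rangle_{[0,T]}$, and write $\langle\!\langle\cdot\rangle\!\rangle$ for the joint expectation. Put $Y_x=\int_0^Te^{-xt}X_t\,dt$, define $Y'_x$ likewise, and let

$$V=\lambda^2\int Y_xY'_x\,\nu(dx).$$

We have $\langle\mathcal E(g),\mathcal E(g')\rangle=e^{\langle g,g'\rangle}$ and $\theta^{N/2}\mathcal E(g)=\mathcal E(\sqrt\theta g)$. So (4) gives, for $\theta\ge1$,

$$R_T(\theta):=Z_T^{-2}\,\big\|\theta^{N/2}e^{-T(H+1)}\Omega\big\|^2=\big\langle\!\big\langle(1+X_0X_0')\,e^{\theta V}\big\rangle\!\big\rangle.\tag{6}$$

By (5), $R_T(1)=Z_{2T}/Z_T^2\to1/\rho$.

**Necessity.** Expand the exponential in (6). By GKS, all terms $\langle\!\langle V^n\rangle\!\rangle$ and $\langle\!\langle X_0X_0'V^n\rangle\!\rangle$ are nonnegative. Hence

$$R_T(1)\ge1+\tfrac12\langle\!\langle V^2\rangle\!\rangle=1+\frac{\lambda^4}2\iint\langle Y_xY_y\rangle_{[0,T]}^2\,\nu(dx)\,\nu(dy).$$

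As $T\to\infty$, $\langle Y_xY_y\rangle_{[0,T]}$ increases to $K(x,y)$. Therefore

$$1/\rho\ge1+\tfrac12\lambda^4\|K\|^2.$$

This proves necessity for $\lambda>0$. For $\lambda=0$ we have $\chi(0)=1$, and $\|K\|<\infty$ by (8) below.

**Sufficiency.** Suppose $\|K\|<\infty$ and fix $\theta\ge1$. Choose $\varepsilon>0$ so small that

$$q:=\theta^2\lambda^4\iint_{(0,\varepsilon]^2}K^2\,d\nu\,d\nu<1 .$$

Let $V_\varepsilon$ be the part of $V$ coming from $x\le\varepsilon$. Since $|Y_x|\le1/x$,

$$|V-V_\varepsilon|\le c_\varepsilon:=\lambda^2\int_{x>\varepsilon}x^{-2}\,\nu(dx)<\infty .$$

The odd moments of $V_\varepsilon$ vanish by spin-flip symmetry. For the even moments, use GKS, the Gaussian inequality, and the triangle inequality in $L^2(\nu^{\otimes2n})$:

$$\theta^{2n}\langle\!\langle V_\varepsilon^{2n}\rangle\!\rangle=(\theta\lambda^2)^{2n}\int_{(0,\varepsilon]^{2n}}\langle Y_{x_1}\cdots Y_{x_{2n}}\rangle_{[0,T]}^2\,d\nu^{\otimes2n}\le\big((2n-1)!!\big)^2q^n\le(2n)!\,q^n .$$

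Consequently $R_T(\theta)\le2e^{\theta c_\varepsilon}/(1-q)$ for all $T$. Taking $\theta=1$ gives $\rho>0$.

The unit vectors $\psi_T=e^{-TH}\Omega/\|e^{-TH}\Omega\|$ then converge to a ground state $\psi$. They satisfy

$$\|\theta^{N/2}\psi_T\|^2=R_T(\theta)/R_T(1)\le R_T(\theta).$$

By Fatou's lemma, $\psi\in D(\theta^{N/2})$ for every $\theta\ge1$. ∎

Write $\widetilde C(x)=\int_0^\infty e^{-xt}C(t)\,dt$. From $G(s,t)\le C(s-t)$ we get

$$K(x,y)\le\frac{\widetilde C(x)+\widetilde C(y)}{x+y}.\tag{7}$$

Since $\widetilde C\le\chi/2$ and $(x+y)^2\ge4xy$,

$$\|K\|\le\tfrac12\,\chi\,F_\infty .\tag{8}$$

In particular, $\chi(\lambda)<\infty$ implies that $H_\lambda$ has a ground state.

## 4. A finite-size criterion for the susceptibility

For $t\ge0$ and $L>0$ define

$$w(t)=\int_t^\infty W(s)\,ds=\int e^{-yt}\,dF(y),\qquad g_L(u)=\langle X_0X_u\rangle_{[-L,L]},$$

$$\Phi_\lambda(L)=2g_L(L)+4\lambda^2\int_0^Lg_L(u)\,w(L-u)\,du .$$

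Since $g_L\le C$,

$$\Phi_\lambda(L)\le2C_\lambda(L)+4\lambda^2\int_0^LC_\lambda(u)\,w(L-u)\,du.\tag{9}$$

**Lemma 5.** *We have $\chi(\lambda)<\infty$ if and only if $\Phi_\lambda(L)<1$ for some $L$. Consequently $\lambda_c>0$ and $\{\lambda\ge0:\chi(\lambda)<\infty\}=[0,\lambda_c)$.*

*Proof.* Suppose $\chi<\infty$. Then $\liminf_{L\to\infty}C(L)=0$. The integral in (9) tends to zero by dominated convergence, because $w$ is bounded and tends to zero. So $\Phi_\lambda(L)<1$ for some $L$.

Conversely, suppose $\Phi_\lambda(L)<1$. Apply (1) to the model (2) on a large interval $I$, with $\tau=L/n$ and $A=[-L,L]\cap\tau\mathbb Z$. Bound $\tanh J_{uv}$ by $1$ on the two nearest-neighbour bonds leaving $A$, and by $J_{uv}$ on all other bonds. Let $n\to\infty$ and then $I\uparrow\mathbb R$. This gives

$$C(z)\le\int C(z-v)\,\zeta_L(dv)\qquad(|z|>L),$$

where

$$\zeta_L=g_L(L)(\delta_L+\delta_{-L})+\lambda^2\,\mathbf 1_{|v|>L}\Big(\int_{-L}^Lg_L(u)W(u-v)\,du\Big)dv .$$

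The function $g_L$ is even and $w$ is decreasing. So the total mass of $\zeta_L$ is

$$2g_L(L)+2\lambda^2\int_0^Lg_L(u)\big(w(L-u)+w(L+u)\big)\,du\le\Phi_\lambda(L).$$

Let $\chi_R=\sup_s\int_s^{s+R}C(z)\,dz$, which is at most $R$. Then $\chi_R\le2L+\Phi_\lambda(L)\chi_R$. Letting $R\to\infty$ gives $\chi\le2L/(1-\Phi_\lambda(L))$.

Finally, $\Phi_\lambda(L)$ is continuous in $\lambda$, so $\{\chi<\infty\}$ is open in $[0,\infty)$. It is an interval by monotonicity. It contains $0$ because $C_0(t)=e^{-2|t|}$. ∎

## 5. An infrared bound in the presence of a ground state

We derive an infrared bound directly from the eigenvalue equation. Its exact constant is needed in Section 7.

**Lemma 6.** *Suppose $\lambda>0$ and $H_\lambda$ has a ground state. Then $C_\lambda(t)\to0$ as $t\to\infty$, $\;\mathcal I(\lambda)\ge1$, and*

$$\widetilde C_\lambda(x)\le\lambda^{-2}U(x)\quad(x>0),\qquad\text{where}\quad U(x)=\frac1\pi\int_0^\infty\frac{du}{(1+u^2)B(xu)} .\tag{10}$$

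*Proof.* Let $\psi$ be the normalized ground state, $h=H-E$ and $\phi=\sigma_x\psi$. By Section 2.2, for $t\ge0$,

$$C(t)=\lim_{T\to\infty}\frac{\langle e^{-Th}\Omega,\sigma_xe^{-th}\sigma_xe^{-Th}\Omega\rangle}{\langle\Omega,e^{-(2T+t)h}\Omega\rangle}=\langle\phi,e^{-th}\phi\rangle .$$

The operator $\sigma_z(-1)^N$ commutes with $H$ and anticommutes with $\sigma_x$. Since $E$ is simple, it follows that $\phi\perp\ker h$. Hence $C(t)\to0$.

For $p\ne0$ put $\widehat C(p)=2\langle\phi,h(h^2+p^2)^{-1}\phi\rangle$. The spectral theorem and $\phi\perp\ker h$ give

$$\frac1{2\pi}\int_{\mathbb R}\widehat C(p)\,dp=1,\qquad \widetilde C(x)=\frac1{2\pi}\int_{\mathbb R}\frac{x}{x^2+p^2}\,\widehat C(p)\,dp .$$

It therefore suffices to prove

$$\widehat C(p)\le\frac1{p^2/4+\lambda^2B(p)}.\tag{11}$$

*Commutator identities.* Let $g,g'\in L^2$ be real and supported in $\{1/n\le\omega\le n\}$ for some $n$. Put $P(g)=a^\dagger(g)-a(g)$. Then $\varphi(g)\psi$ and $P(g)\psi$ belong to $D(h)$, and

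$$h\varphi(g)\psi=P(\omega g)\psi,\qquad hP(g)\psi=\varphi(\omega g)\psi+2\lambda\langle f,g\rangle\phi .\tag{12}$$

Indeed, the corresponding commutator identities hold on the algebraic finite-particle vectors over $D(\omega)$, which form a core for $h$. All the field operators in (12) are defined on $D(h)$. Pairing the commutator identities with $\psi$ gives (12) weakly on the core, and self-adjointness of $h$ gives the claim.

The canonical commutation relations and the antisymmetry of $P(g)$ give

$$\operatorname{Re}\langle P(g)\psi,\varphi(g')\psi\rangle=\langle g,g'\rangle,\qquad\operatorname{Re}\langle P(g)\psi,\phi\rangle=0.\tag{13}$$

Also $h\phi=[\sigma_z,\sigma_x]\psi$, so

$$\langle\phi,h\phi\rangle=-2\langle\psi,\sigma_z\psi\rangle\le2.\tag{14}$$

*A variational bound.* Put

$$\alpha=P(g)\psi,\qquad \beta=p^{-1}\big[(1-2\lambda\langle f,g\rangle)\phi-\varphi(\omega g)\psi\big].$$

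By (12), $\phi=h\alpha+p\beta$. The map $(v_1,v_2)\mapsto(h^2+p^2)^{-1/2}(hv_1+pv_2)$ extends to a contraction. Applying it to $(h^{1/2}\alpha,h^{1/2}\beta)$ gives

$$\tfrac12\widehat C(p)\le\langle\alpha,h\alpha\rangle+\langle\beta,h\beta\rangle .$$

By (12)–(14),

$$\langle\alpha,h\alpha\rangle=\langle g,\omega g\rangle,\qquad p^2\langle\beta,h\beta\rangle\le2(1-2\lambda\langle f,g\rangle)^2+\langle g,\omega^3g\rangle .$$

For $c>0$ choose

$$g=\frac{c\lambda p^2f}{\omega(\omega^2+p^2)}\,\mathbf 1_{\{1/n\le\omega\le n\}}$$

and let $n\to\infty$. We obtain

$$\widehat C(p)\le c^2\lambda^2B(p)+\frac4{p^2}\big(1-c\lambda^2B(p)\big)^2 .$$

The choice $c=(p^2/4+\lambda^2B(p))^{-1}$ gives (11). ∎

## 6. A ground state with infinite susceptibility forces $\mathcal S<\infty$

**Proposition 7.** *If $\chi(\lambda)=\infty$ and $H_\lambda$ has a ground state, then $\mathcal S<\infty$.*

*Proof.* Necessarily $\lambda>0$. By Lemma 5, Lemma 6 and Theorem 3,

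$$\Phi_\lambda(L)\ge1\ \text{ for all }L,\qquad C(t)\to0,\qquad\|K\|<\infty .$$

**Step 1: the model is infrared singular.** Let $\mu(dy)=y^{-2}\nu(dy)$. Its total mass is $\int_0^\infty w(t)\,dt$. If this were finite, the right side of (9) would tend to zero by dominated convergence, contradicting $\Phi_\lambda\ge1$. So $\mu$ has infinite mass. Since $\mu((x,\infty))<\infty$ for $x>0$, it follows that $F(x)>0$ for all $x>0$.

For large $j$ define

$$I_j=(2^{-j-1},2^{-j}],\qquad M_j=\mu\big((2^{-j},\infty)\big),\qquad \gamma_j=\frac{\mu(I_j)}{M_j},\qquad m_j=\min(\gamma_j,b_j^2).$$

Then $0<M_j<\infty$, $\;M_{j+1}=(1+\gamma_j)M_j$, and $M_j\to\infty$.

**Step 2: $\sum_jm_j<\infty$.** By reflection, translation and GKS, $g_L(u)\le G(L,L-u)$ for $0\le u\le L$. Thus

$$1\le2C(L)+4\lambda^2\int_0^LG(L,t)\,w(t)\,dt .$$

Integrate this against $2xe^{-2xL}\,dL$. The first term contributes at most $\frac12$ for small $x$, because $C(L)\to0$. For such $x$,

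$$\frac1{16\lambda^2}\le x\int dF(y)\iint_{0<t<L}e^{-2xL-yt}\,G(L,t)\,dt\,dL .$$

For $y>x$, bound the inner integral by $K(x,y)$. For $y\le x$, bound it by $K(x,x)$, using $e^{-2xL}\le e^{-xL-xt}$. Now take $x=2^{-j}$ with $j$ large. The Cauchy–Schwarz inequality gives

$$\frac1{16\lambda^2}\le x\,M_j^{1/2}\Big(\int K(x,y)^2\,\nu(dy)\Big)^{1/2}+xF(x)K(x,x).\tag{15}$$

Let $q_j^2=\iint_{I_j\times(0,\infty)}K^2\,d\nu\,d\nu$, so that $\sum_jq_j^2\le\|K\|^2$. Since $K$ decreases in each variable,

$$q_j^2\ge\nu(I_j)\int K(x,y)^2\,\nu(dy),\qquad q_j\ge\nu(I_j)K(x,x).$$

Moreover,

$$\nu(I_j)\ge\tfrac14x^2\mu(I_j),\qquad\nu(I_j)\ge\tfrac12x\,b_jF(x).$$

If $\nu(I_j)>0$, then (15) yields

$$\frac1{16\lambda^2}\le\frac{2q_j}{\sqrt{\gamma_j}}+\frac{2q_j}{b_j}\le\frac{4q_j}{\sqrt{m_j}} .$$

If $\nu(I_j)=0$, then $m_j=0$. In both cases $m_j\le(64\lambda^2q_j)^2$, so $\sum_jm_j<\infty$.

**Step 3: $m_j=b_j^2$ for all large $j$.** Put $r_j=2^jF(2^{-j})/M_j$. From the definitions,

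$$b_jr_j\le\gamma_j\le2b_jr_j,\qquad r_{j+1}=\frac{2(1-b_j)\,r_j}{1+\gamma_j}\ge\frac{2(1-b_j)\,r_j}{1+2b_jr_j}.$$

In particular,

$$b_j\le\tfrac18\quad\Longrightarrow\quad r_{j+1}\ge\tfrac75\min(r_j,1).\tag{16}$$

Choose $j_0$ such that $m_j<1/64$ for all $j\ge j_0$.

Suppose first that $r_j<1$ for all $j\ge j_0$. If $b_j\le\frac18$, then $r_j\le\frac57r_{j+1}$ by (16). If $b_j>\frac18$, then $m_j<b_j^2$, so $m_j=\gamma_j\ge r_j/8$. In either case $r_j\le\frac57r_{j+1}+8m_j$. Summing, and using $r_{n+1}<1$, gives

$$\frac27\sum_{j=j_0}^nr_j\le\frac57+8\sum_{j\ge j_0}m_j\qquad\text{for all }n.$$

Hence $\sum_j\gamma_j\le2\sum_jr_j<\infty$. Then $M_j$ is bounded, which contradicts Step 1.

So $r_j\ge1$ for some $j\ge j_0$. For such $j$ we have $\gamma_j\ge b_j\ge b_j^2$. Therefore $m_j=b_j^2$ and $b_j<\frac18$, and (16) gives $r_{j+1}\ge1$. By induction, $m_j=b_j^2$ for all large $j$. Step 2 now gives $\mathcal S<\infty$. ∎

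## 7. The case $\mathcal S<\infty$

**Proposition 8.** *If $\mathcal S<\infty$, then $\lambda_c<\infty$, the operator $H_{\lambda_c}$ has a ground state, and $H_\lambda$ has none for $\lambda>\lambda_c$.*

*Proof.* Below, $c$ denotes finite constants that depend only on $\nu$.

**Step 1: asymptotics.** Since $b_j\to0$, the function $F$ is strictly positive and $F(2^{-j-1})/F(2^{-j})\to1$. As $F$ is monotone and bounded, it follows that

$$\lim_{x\to0}\frac{F(ux)}{F(x)}=1\quad(u>0),\qquad\frac{F(x)}{F(y)}\le c_\varepsilon\Big(\frac xy\Big)^{\varepsilon}\quad(0<y\le x,\ \varepsilon>0).\tag{17}$$

In this proof we take $\varepsilon=\frac12$. By Fubini's theorem and dominated convergence, as $x\to0$,

$$B(x)=\int_0^\infty\frac{4v\,F(xv)}{(1+v^2)^2}\,dv\sim2F(x),\qquad x\int_0^\infty e^{-xt}w(t)\,dt=\int_0^\infty\frac{F(xv)}{(1+v)^2}\,dv\sim F(x).\tag{18}$$

Also $B\ge F$ on $(0,\infty)$. Hence $F(x)/B(xu)\le c\max(1,u^{-1/2})$ for all $x,u>0$, and this ratio tends to $\frac12$ as $x\to0$. The function $U$ of (10) therefore satisfies

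$$\sup_{x>0}F(x)U(x)<\infty,\qquad\lim_{x\to0}F(x)U(x)=\tfrac14 .\tag{19}$$

**Step 2: $\lambda_c<\infty$.** By (17), $1/B(p)\le c|p|^{-1/2}$ for $0<|p|\le1$. So $\mathcal I(\lambda)\to0$ as $\lambda\to\infty$. By Lemma 6, there is no ground state for large $\lambda$. By (8) and Theorem 3, $\lambda_c<\infty$.

**Step 3: existence at $\lambda_c$.** For $0<\lambda<\lambda_c$ there is a ground state, so (10) holds. Let $\lambda\uparrow\lambda_c$ and use (3) and (19). This gives

$$\widetilde C_{\lambda_c}(x)\le c/F(x)\qquad(x>0).$$

By (7), $K_{\lambda_c}(x,y)\le c/(xF(y))$ for $y\le x$. Since $K$ is symmetric and $\nu(dx)=x\,dF(x)$,

$$\|K_{\lambda_c}\|^2\le c\iint_{y\le x}\frac yx\,\frac{dF(x)\,dF(y)}{F(y)^2}.$$

The region $x>1$ contributes a finite amount. Indeed, $y/F(y)^2$ is bounded on $(0,1]$ by (17), and $\int y\,dF(y)=\|f\|^2$.

Split the remaining region into the sets $x\in I_j$, $y\in I_k$ with $0\le j\le k$, where $I_j=(2^{-j-1},2^{-j}]$. By (17), its contribution is at most

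$$c\sum_{0\le j\le k}2^{j-k}\,b_jb_k\,\frac{F(2^{-j})F(2^{-k})}{F(2^{-k-1})^2}\le c\sum_{0\le j\le k}2^{-(k-j)/2}\,b_jb_k\le c\,\mathcal S .$$

So $\|K_{\lambda_c}\|<\infty$, and Theorem 3 gives a ground state.

**Step 4: absence above $\lambda_c$.** Suppose $\lambda\ge\lambda_c$ and $H_\lambda$ has a ground state. Apply Lemma 5 and (9) at the coupling $\lambda_c$, and then use $C_{\lambda_c}\le C_\lambda$. For all $L$,

$$1\le2C_\lambda(L)+4\lambda_c^2\int_0^LC_\lambda(u)\,w(L-u)\,du .$$

Integrate against $xe^{-xL}\,dL$ and apply (10):

$$1\le2x\,\widetilde C_\lambda(x)+\frac{4\lambda_c^2}{\lambda^2}\,U(x)\;x\int_0^\infty e^{-xt}w(t)\,dt .$$

Let $x\to0$. The first term tends to zero because $C_\lambda(t)\to0$. The second tends to $\lambda_c^2/\lambda^2$ by (18) and (19). Hence $\lambda\le\lambda_c$. ∎

## 8. Conclusion of the proofs

**Proof of Theorem 1.** The statements about $\chi$ are Lemma 5. For $|\lambda|<\lambda_c$ a ground state exists by (8) and Theorem 3. If $\mathcal S=\infty$, Proposition 7 excludes a ground state for all $|\lambda|\ge\lambda_c$. If $\mathcal S<\infty$, Proposition 8 gives the remaining claims. ∎

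**Comparison with the hypothesis of [1].** In [1] one takes $\omega_n\downarrow\omega$ with $\inf\omega_n>0$. Let $H^{(n)}$ be the Hamiltonian with dispersion relation $\omega_n$, and let $e_n(\eta)=\inf\sigma(H^{(n)}+\eta\sigma_x)$. The hypothesis is $\sup_n(-e_n''(0))<\infty$.

Let $\psi_n$ be the ground state of $H^{(n)}$. Second-order perturbation theory [1, Lemma 4.3] gives

$$-e_n''(0)=2\big\langle\sigma_x\psi_n,(H^{(n)}-e_n(0))^{-1}\sigma_x\psi_n\big\rangle .$$

By the formula for $C$ in the proof of Lemma 6, this is the susceptibility of the model with dispersion relation $\omega_n$. The corresponding kernels $W_n$ increase to $W$. GKS and an interchange of suprema then give

$$\sup_n\big(-e_n''(0)\big)=\chi(\lambda).$$

**Proof of Corollary 2.**

(a) If $\mathcal S<\infty$, then (17) with exponent $\varepsilon/2$ shows that $x^{-\varepsilon/2}F(x)$ is bounded away from zero on $(0,1]$. This is incompatible with $F(x)=O(x^\varepsilon)$. So $\mathcal S=\infty$, and Theorem 1 applies. The hypotheses of [1] include $\omega^{-1/2}f\in L^{p}$ for some $p>2$. For $\omega(k)=|k|$, Hölder's inequality then gives the required bound on $F$.

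(b) Here $F(x)=O(x^{2+2\delta})$, so (a) applies. Also $W(t)\ge c/(1+t^2)$, so by [4] there is no ground state at large coupling. Hence $\lambda_c<\infty$.

(c) Here $F(x)=4\pi/\log(1/x)$ for $x\le\frac12$. Thus $b_j=1/(j+1)$ for $j\ge1$, and $\mathcal S<\infty$. ∎

**Proof of Proposition 4.** For $0<\lambda<\lambda_c$ there is a ground state, so $\mathcal I(\lambda)\ge1$ by Lemma 6. This is the upper bound.

For the lower bound, put $z=\lambda^2$ and $\chi_I(z)=\sup_{s\in I}\int_I\langle X_sX_t\rangle_I\,dt$. The Gaussian inequality for four spins gives

$$\partial_z\langle X_sX_t\rangle_I\le\iint_{I^2}\langle X_sX_u\rangle_I\,W(u-v)\,\langle X_vX_t\rangle_I\,du\,dv .$$

Since $\int_{\mathbb R}W=2F_\infty$ and $\chi_I(0)\le1$,

$$\chi_I(z)\le1+2F_\infty\int_0^z\chi_I(z')^2\,dz' .$$

Hence $\chi_I(z)\le(1-2F_\infty z)^{-1}$ whenever $2F_\infty z<1$. Letting $I\uparrow\mathbb R$ gives $\lambda_c\ge(2F_\infty)^{-1/2}$.

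For optimality, take any model with $\int_0^1dp/B(p)<\infty$, for example that of Corollary 2(c). Replace $(\omega,f)$ by $(\varepsilon\omega,\sqrt\varepsilon f)$. This leaves $F_\infty$ unchanged and replaces $B(p)$ by $B(p/\varepsilon)$, which increases to $2F_\infty$ as $\varepsilon\downarrow0$ for $p\neq0$. By dominated convergence, $\mathcal I(\lambda)\to(2\lambda^2F_\infty)^{-1/2}$ for each $\lambda>0$. The two bounds then show that $\lambda_c\to(2F_\infty)^{-1/2}$. ∎
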